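\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathsf{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

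\begin{document}

\title[Skein relations and bases with arbitrary coefficients]{Matrix formulae, skein relations and bases for surfaces with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musiker and Williams used products of $2\times2$ matrices to attach Laurent polynomials to the plain arcs and loops of a marked surface, and proved skein relations for them. We extend their construction to tagged curves and determine the algebra that it produces, for every surface whose triangulations have at least three triangles, every coefficient system, and every ground domain of characteristic zero. The skein relations generate all relations. The tagged bangles form a basis of the upper cluster algebra, except for once-punctured closed surfaces with special coefficients, where we give the corrected basis. For a closed surface of positive genus with at least two punctures, we show that the cluster algebra equals the upper cluster algebra if and only if certain binomials, one for each puncture, generate the unit ideal of the ground ring. We also determine which simple loops lie in the cluster algebra.
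\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Among the cluster algebras of Fomin and Zelevinsky \cite{FZ1}, those coming from a surface with marked points $(S,M)$ can be studied by drawing curves \cite{FG,FST,FT}. Their cluster variables correspond to tagged arcs. Building on work of Fock and Goncharov, Musiker and Williams \cite{MW} gave a matrix formula which attaches a Laurent polynomial with principal coefficients to every plain arc or loop, with or without self-crossings. They showed that it agrees with the formula in terms of matchings, and deduced skein relations, up to sign, for triangulations without self-folded triangles. Their elements are defined in the fraction field of the cluster algebra $\A$. One would like to know which algebra these elements span, whether the skein relations are the only relations, and which of the elements belong to $\A$.

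Much is known when $S$ has boundary. Musiker, Schiffler and Williams \cite{MSW} used the skein relations to construct the bangle and bracelet bases for unpunctured surfaces, and proposed tagged versions. Skein relations for tagged curves were obtained by Mandel and Qin \cite{MQ} without coefficients, and by Banaian, Kang and Kelley \cite{BKK} with principal coefficients; see also \cite{RY,Ts}. The tagged bases for surfaces with boundary were established in \cite{MQ,GLW,BKK}, and \cite{BKK} also treats spheres.

Closed surfaces are harder. Suppose first that there are at least two punctures. With principal coefficients, the tagged bracelets form a basis of the upper cluster algebra $\U$; this follows from the theory of theta functions \cite{GHKK,GS,MQ}. That statement does not pass formally to other coefficients, because $\U$ can grow under specialization. Moon and Wong \cite{MoW} conjectured that tagged arcs and loops generate the coefficient-free $\U$, and Li \cite{Li} proved this over $\mathbb{C}$. For one puncture, Li showed that the coefficient-free $\U$ is finitely generated, and the torus is treated in \cite{MM,Zh}. Finally, in positive genus the coefficient-free algebras $\A$ and $\U$ differ, by Ladkani \cite{La} and Moon and Wong \cite{MoW}.

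In this paper we treat all coefficients at once. Let $R$ be any domain of characteristic zero, and let the initial coefficients $y_i$ be any units of $R$. Each puncture $p$ has a monomial $Y_p$, which in the absence of self-folded triangles is the product of the $y_i$ over the ends of arcs at $p$. We leave out only the four surfaces made of two triangles. Our first main result, Theorem \ref{thm:basis}, says that the skein relations are complete, and that \emph{the tagged bangles form an $R$-basis of $\U$ unless $S$ is closed with a single puncture $p$ and $Y_p=1$}. In that case it gives a different explicit basis. To our knowledge the theorem is new for closed surfaces, apart from the cases listed above. In particular it proves the conjecture of Moon and Wong over $\Z$ when there are at least two punctures, and it determines $\U$ for once-punctured surfaces of every genus $g\geq2$.

Our second main result, Theorem \ref{thm:AU}, concerns closed surfaces of positive genus with at least two punctures. It says that \emph{$\A=\U$ if and only if the elements $1-Y_p$ generate the unit ideal of $R$}. Thus equality fails over $\Z\PP$ for every semifield $\PP$, but holds over $\Q(y_1,\dots,y_n)$. When it fails, an essential loop lies in $\A$ exactly when it bounds a disk in $S$, while $x_\gamma\,\U\subset\A$ for every tagged arc $\gamma$ with distinct endpoints. We do not obtain a basis of $\A$ itself in this case; see Remark \ref{rem:open}.

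The proofs use a space of local systems with two vectors at each puncture. Several ingredients are borrowed. We control signs with twisted local systems, as in \cite{FG,Th}. Writing a monodromy as a scalar plus a map of rank one is familiar from \cite{CBS}. Invariant-theoretic models for algebras of curves appear in \cite{MS,Li}, and the strategy of recognizing $\U$ in codimension one is that of \cite{BFZ,MM,Li}. What we add is a dimension count which is uniform in the coefficients and in the characteristic, together with the arguments of Section \ref{sec:AU}.

Section \ref{sec:surfaces} fixes notation. Sections \ref{sec:matrix} and \ref{sec:skein} contain the matrix formulas, the skein relations, and the statement of the basis theorem, which is proved in Section \ref{sec:upper}. Section \ref{sec:AU} compares $\A$ with $\U$.

\section{Cluster algebras from surfaces and their ground rings}\label{sec:surfaces}

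We use the terminology of \cite{FZ4} and \cite[Sections 2--3]{MW}. Let $(S,M)$ be a connected marked surface of genus $g$, whose triangulations have $n$ arcs and $F$ triangles. \emph{We assume throughout that $F\geq3$.} Among the surfaces allowed in \cite{FST}, this excludes the once-punctured torus and three surfaces of rank at most two: the quadrilateral, the once-punctured bigon, and the annulus with two marked points.

Clusters correspond to tagged triangulations, except that on a once-punctured closed surface only the plain ones occur \cite{FST,FT}. After changing tags at some punctures, any initial seed comes from an ideal triangulation $T$, possibly with self-folded triangles. Write $x_\tau,y_\tau$ for its cluster and coefficient variables. As in \cite{MW}, if a noose $\ell\in T$ encloses a radius $r$ ending at $p$, we set
\[
x_\ell=x_rx_{r^{(p)}},\qquad \Y_\ell=y_{r^{(p)}},\qquad \Y_r=y_r/y_{r^{(p)}},
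\]
and we set $\Y_\tau=y_\tau$ for the other arcs. If $e_p(\tau)$ is the number of ends of $\tau$ at $p$, let
\[
Y_p=\prod_{\tau\in T}\Y_\tau^{e_p(\tau)}.
\]

\begin{definition}[\emph{Ground rings}]
A \emph{ground ring} is a domain $R$ of characteristic zero with chosen units $y_1,\dots,y_n$. The cluster variables with principal coefficients specialize to elements of $R[x_1^{\pm1},\dots,x_n^{\pm1}]$. We let $\A_R$ be the $R$-algebra that they generate, and $\U_R$ the algebra of elements which are Laurent polynomials over $R$ in every cluster.
\end{definition}

By \cite[Theorem 3.7]{FZ4}, taking $R=\Z\PP$ gives the usual cluster algebra and upper cluster algebra over an arbitrary semifield $\PP$.

\begin{definition}[\emph{Bangles}]
A \emph{bangle} is a finite multiset of pairwise noncrossing ordinary arcs (nooses included) and essential loops, together with a tag, plain or notched, at each puncture where one of its arcs ends.
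\end{definition}

Replacing each noose by the two tagged versions of its radius turns bangles into the compatible collections of tagged arcs and loops considered in \cite{MSW}.

\section{Matrix product formulas for tagged curves}\label{sec:matrix}

\subsection{Decorated local systems}
Remove a small open disk or half-disk around each $m\in M$. Call the resulting surface $S^\circ$ and the new piece of boundary $h_m$, and fix a point $o_m\in h_m$. At points of $h_m$ we always use the tangent direction pointing away from $m$. Let
\[
\Lambda=\Z[\lambda_p^{\pm1},z_\beta^{\pm1}],\qquad \delta_p=\lambda_p-\lambda_p^{-1},
\]
where $p$ runs over the punctures and $\beta$ over the boundary segments.

A \emph{twisted local system} is an $SL_2$-local system on the unit tangent bundle of $S^\circ$ with monodromy $-1$ around the fibers. Write $\br{\cdot}{\cdot}$ for its determinant form, and $J$ for transport through a counterclockwise half-turn. Vectors $a,a'$ lying over opposite directions at the same point have a pairing $\br{Ja}{a'}$. This pairing is symmetric, because $J^2=-1$.

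\begin{definition}[\emph{Decorations, diagrams and values}]\label{def:dec}
A \emph{decoration} of a twisted local system over a $\Lambda$-algebra consists of a vector $v_m$ at each $o_m$ and a second vector $w_p$ at each puncture, such that the clockwise monodromy $N_p$ around $h_p$ is
\begin{equation}\label{eq:N}
N_pu=\lambda_pu+\br{u}{v_p}w_p .
\end{equation}
A \emph{diagram} $D$ is a finite collection of immersed loops and paths in $S^\circ$, up to regular homotopy. Paths end perpendicularly on the $h_m$, close to the points $o_m$, and each end at a puncture is tagged. A plain end carries the vector $v_m$ and a notched end carries $w_p$.

The value of a loop is the trace of the monodromy along its tangent lift. The value of a path is found by transporting its two end vectors along it to an interior point and pairing them. The \emph{value} $[D]$ is the product of the values of the components. We require of a decoration that $[\beta]=z_\beta$ for each boundary segment $\beta$.
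\end{definition}

Given \eqref{eq:N}, the condition $\det N_p=1$ is equivalent to $\br{v_p}{w_p}=\delta_p$. Then also $N_pu=\lambda_p^{-1}u+\br{u}{w_p}v_p$. The definition is therefore invariant under the \emph{change of tags}
\[
(v_p,w_p,\lambda_p)\mapsto(w_p,v_p,\lambda_p^{-1}).
\]

\begin{lemma}\label{lem:chart}
Fix an ideal triangulation $T'$ and a tag at each puncture, and represent each arc $\tau\in T'$ by a diagram with these tags. The values $[\tau]$ give a bijection from the decorated local systems on which they are all units, up to unique isomorphism, to the $n$-tuples of units.
\end{lemma}

\begin{proof}
We may take all tags plain. Choose a transport of $v_m$ to each corner at $m$. Each triangle then carries three vectors, whose pairwise determinants are the values of its sides, up to known monomials in the $\lambda_p$. A triple with prescribed unit determinants exists and is unique up to a unique element of $SL_2$. The gluing along an arc is determined by the two vectors at its ends. Finally, $v_p$ is part of a basis and $N_pv_p=\lambda_pv_p$, so exactly one $w_p$ satisfies \eqref{eq:N}.
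\end{proof}

\subsection{The matrices}
Let $\Lambda_T=\Z[\Y_\tau^{\pm1/2},x_\beta^{\pm1}]$ and put $\lambda_p=Y_p^{1/2}$. Rescale the transports of $v_m$ to get a vector $v_c$ in each corner $c$ of $T$, equal to $v_m$ in the corner containing $o_m$, such that clockwise transport across $\tau$ takes $v_c$ to $\Y_\tau^{1/2}v_{c'}$. The two corner vectors at the ends of an arc $\tau$ have the same pairing on both sides of $\tau$. By Lemma \ref{lem:chart} there is a unique decorated local system in which this pairing is $x_\tau$ for every arc or boundary segment $\tau$. Here $z_\beta$ is $x_\beta$ times a monomial in the $\Y_\tau^{1/2}$.

The resulting monomial map $\Lambda\to\Lambda_T$ is injective. Indeed, suppose $\prod Y_p^{k_p}=1$, and put $k_m=0$ on the boundary. Then $k_m+k_{m'}=0$ along each side of each triangle, so all $k_m$ vanish.

Next to a side $\tau$ in the corner $c$, use the basis $e_1=Jv_{c''}/x_\tau$, $e_2=v_c$, where $c''$ is the corner at the other end of that side. Transport is then given by the reduced matrices of \cite[Section 4]{MW}:
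\begin{equation}\label{eq:steps}
\begin{bmatrix}1&0\\ \frac{x_\sigma}{x_\tau x_{\tau'}}&1\end{bmatrix},\qquad
\begin{bmatrix}\Y_\tau^{-1/2}&0\\0&\Y_\tau^{1/2}\end{bmatrix},\qquad
\begin{bmatrix}0&x_\tau\\-\frac1{x_\tau}&0\end{bmatrix}.
\end{equation}
The first is a clockwise step through a corner with sides $\tau,\tau'$ and opposite side $\sigma$. The second is a clockwise step across $\tau$. The third is a step along $\tau$ followed by $J$.

The last two formulas are immediate from the definitions. For the first, number the vertices of the triangle counterclockwise and transport the corner vectors to the center. Rotate the second and third clockwise into the fiber of the first. This gives $a_1,a_2,a_3$ with $\br{a_i}{a_j}=x_{ij}$ for $i<j$. The two bases at vertex $1$ are $(-a_2/x_{12},a_1)$ and $(-a_3/x_{13},a_1)$, and the formula follows from $x_{23}a_1-x_{13}a_2+x_{12}a_3=0$.

Place each $o_m$ next to a side of $T$. For a curve $\gamma$, let $M(\gamma)$ be the transport along its tangent lift, followed by $J$ if $\gamma$ is a path. It is a product of the matrices \eqref{eq:steps} and their inverses, with a factor $-1$ for each full turn by which the chosen steps differ from the lift. We obtain
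\begin{equation}\label{eq:formula}
[\gamma]=\tr M(\gamma)\quad\text{for a loop},\qquad
[\gamma]=\det\big(M(\gamma)u,\;u'\big)\quad\text{for a path}.
\end{equation}
Here the initial and final vectors $u,u'$ are
\begin{equation}\label{eq:vw}
v_m=\begin{bmatrix}0\\1\end{bmatrix}\ \text{ at a plain end},\qquad
w_p=\begin{bmatrix}-\delta_p\\ (N_p)_{21}\end{bmatrix}\ \text{ at a notched end}.
\end{equation}

\begin{definition}[\emph{The elements $x_D$}]
Set all $x_\beta=1$. By \eqref{eq:formula}, a nonzero value can be written uniquely as $[D]=y^{\mu(D)}x_D$, where $\mu(D)\in(\frac12\Z)^n$ and $x_D\in\Z[x^{\pm1},y]$ is divisible by no $y_i$. If $[D]=0$, put $x_D=0$ and $\mu(D)=0$. For a ground ring $R$, the \emph{skein algebra} $\Sk_R\subset R[x^{\pm1}]$ is the $R$-span of the $x_D$.
\end{definition}

\begin{remark}
The standard $M$-path of \cite[Section 5.2]{MW} turns left whenever it enters or leaves an $h_m$, so no factor $-1$ occurs for it. For a plain curve without kinks in minimal position with $T$, the value \eqref{eq:formula} is therefore the quantity $\overline{\chi}_{\gamma,T}$ of \cite{MW}, up to the monomial that comes from moving its ends to the base points.
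\end{remark}

\begin{theorem}\label{thm:matrix}
If a tagged arc $\gamma$ corresponds to a cluster variable, then $x_\gamma$ is the Laurent expansion of that variable with principal coefficients. Moreover $\A_R\subset\Sk_R\subset\U_R$ for every ground ring $R$.
\end{theorem}

The proof uses the skein relations and is given in the next section.

\section{Skein relations and bases}\label{sec:skein}

\begin{prop}\label{prop:skein}
The values of diagrams satisfy the following relations.
\begin{enumerate}
\item If $D_+$ and $D_-$ are the two smoothings of a crossing of $D$, then $[D]=[D_+]+[D_-]$.
\item A simple contractible loop has value $-2$. A simple loop around $p$ has value $\lambda_p+\lambda_p^{-1}$. A simple path which cuts out an unpunctured monogon and has equal tags has value $0$. A boundary segment $\beta$ has value $z_\beta$.
\item Carrying an end once around $p$ multiplies the value by $\lambda_p^{\pm1}$, with opposite exponents for the two tags.
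\item Suppose that $D$ has two neighboring ends at $p$, with the plain one on the left and the notched one on the right as one faces $p$. Let $D_{\rm front}$ and $D_{\rm back}$ be obtained by joining these ends in front of $p$ and behind $p$. Then
\[
[D]=\lambda_p[D_{\rm front}]+[D_{\rm back}].
\]
If the two tags are interchanged, $\lambda_p$ is replaced by $\lambda_p^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $a_1,\dots,a_4$ be vectors arriving at the crossing in the directions $0,\frac\pi2,\pi,\frac{3\pi}2$, and trivialize the local system over $[0,2\pi)$. Joining the $i$th and $j$th strands, for $i<j$, gives the pairing $\br{a_i}{a_j}$. So (1) is the identity
\[
\br{a_1}{a_3}\br{a_2}{a_4}=\br{a_1}{a_2}\br{a_3}{a_4}+\br{a_1}{a_4}\br{a_2}{a_3}.
\]
As an identity of tensors, it applies however the strands are connected elsewhere. Parts (2) and (3) follow from the definitions, since $N_pv_p=\lambda_pv_p$ and $N_pw_p=\lambda_p^{-1}w_p$. For (4), let $a$ arrive along the plain end. By \eqref{eq:N},
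\[
\br{Ja}{v_p}w_p=\lambda_pJ^{-1}a+N_pJa,
\]
and $J^{-1}$ and $N_pJ$ are the transports along the right-hand U-turns in front of and behind $p$. The last assertion follows by changing tags.
\end{proof}

Substituting $[D]=y^{\mu(D)}x_D$ gives skein relations with principal coefficients for every triangulation, in which both terms of a resolution have a plus sign. Note that (4) and (2) give, for a noose $\ell$ with radius $r$,
\begin{equation}\label{eq:noose}
[r]\,[r^{(p)}]=[\ell]\quad\text{up to a monomial in the }\lambda\text{'s}.
\end{equation}

\begin{cor}\label{cor:span}
The relations of Proposition \ref{prop:skein} express every diagram as a $\Lambda$-linear combination of bangles.
\end{cor}

\begin{proof}
Resolve all crossings. If a puncture carries both tags, apply (4), which lowers the number of ends, and start again. Finish with (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
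After a change of tags, any tagged flip $\gamma\to\gamma'$ is a flip of an ideal triangulation \cite{FST}. Apply Proposition \ref{prop:skein}(1) to the diagonals, substitute \eqref{eq:noose}, and cancel a radius if one is common to all terms. This gives
\[
[\gamma][\gamma']=u^+\prod_\sigma[\sigma]^{[b_{\sigma\gamma}]_+}+u^-\prod_\sigma[\sigma]^{[-b_{\sigma\gamma}]_+}
\]
with monomials $u^\pm$ in the $y_i^{1/2}$. The ratio of the two terms is the cross-ratio of the four lines at the vertices of the quadrilateral. In other words, it is the Fock--Goncharov coordinate of the tagged arc $\gamma$. These coordinates obey the $Y$-seed mutation rule under all tagged flips \cite[Section 9]{AB}.

For the initial triangulation, \eqref{eq:steps} shows that the coordinate of $\gamma$ is $y_\gamma\prod_\sigma x_\sigma^{b_{\sigma\gamma}}$. (The coordinate of a radius is the product of the cross-ratios at the radius and at its noose, and $\Y_r\Y_\ell=y_r$.) By \cite[Proposition 3.9]{FZ4}, the coordinates agree in every seed with the variables $\hat y_\gamma$ of the cluster algebra. Induction on the number of flips now shows that $[\gamma]$ is a monomial in the $y_i^{1/2}$ times the cluster variable. The latter is polynomial in the $y_i$ and divisible by none of them \cite[Propositions 3.6 and 5.2]{FZ4}, so it equals $x_\gamma$.

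By Lemma \ref{lem:chart} and \eqref{eq:noose}, each $x_D$ is a Laurent polynomial over $\Z[y^{\pm1/2}]$ in every cluster. Its coefficients lie in $\Z[y^{\pm1}]$, because they are invariant under changing the signs of the square roots. Now specialize to $R$.
\end{proof}

On a closed surface with a single puncture $p$, put $H=\lambda_p(N_p)_{21}\in\Z[x^{\pm1},y^{\pm1}]$. When all $y_i=1$ this is the sum of $x_\sigma/(x_\tau x_{\tau'})$ over all corners, which is the element used in \cite{La}. We can now state our first main result.

\begin{theorem}\label{thm:basis}
Let $R$ be any ground ring.
\begin{enumerate}
\item The elements $x_C$, for $C$ a bangle, form an $R$-basis of $\Sk_R$. Hence all linear relations among the $x_D$ follow from Proposition \ref{prop:skein}.
\item We have $\Sk_R=\U_R$, unless $S$ is closed with a single puncture $p$ and $Y_p=1$ in $R$.
\item In that case $\U_R$ has an $R$-basis consisting of the $x_C$ with $C$ a plain bangle, together with the $H^jx_C$ with $j\geq1$ and $C$ a bangle without arcs.
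\end{enumerate}
\end{theorem}

The same statements hold for bracelets, which are related to bangles by a unitriangular change of basis given by Chebyshev polynomials.

\section{The skein algebra and the upper cluster algebra coincide}\label{sec:upper}

In this section we prove Theorem \ref{thm:basis}. We first study the scheme of decorated local systems and its ring of invariants, in every characteristic. We then compare that ring with $\U_R$.

\subsection{The scheme of decorated local systems}
Let $G=SL_2$, with standard representation $V$. For a $\Lambda$-algebra $R$, let $\X_R=\Spec\OO_R$ parametrize decorated local systems with a unimodular basis of one fixed fiber. Trivialize the tangent bundle of $S^\circ$, choose standard generators of $\pi_1(S^\circ)$, and use \eqref{eq:N} to define the $N_p$. This embeds $\X_R$ in a product $G^a\times V^c$, with one copy of $V$ for each $v_m$ and each $w_p$.
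\begin{itemize}
\item If $S$ has $b>0$ boundary components, then $a=2g+b-1$. The equations are $\br{v_p}{w_p}=\delta_p$ and $[\beta]=z_\beta$.
\item If $S$ is closed, then $a=2g$. The equations are $\br{v_p}{w_p}=\delta_p$ for all punctures but one, and the four entries of
\begin{equation}\label{eq:relation}
\prod_{i=1}^g[A_i,B_i]\prod_pN_p=\pm1,
\end{equation}
where the sign is fixed. The omitted equation follows by taking determinants.
\end{itemize}
In both cases, $3a+2c$ minus the number of equations is $n+3$. For an ideal triangulation $T'$ and a choice of tags $\epsilon$, Lemma \ref{lem:chart} gives an open \emph{chart} $\X(T',\epsilon)\cong G\times\mathbb{G}_m^n$. The \emph{$\epsilon$-vectors} are the $v_p$ or $w_p$ selected by $\epsilon$.

\begin{prop}\label{prop:geom}
Let $k$ be an algebraically closed field and a $\Lambda$-algebra.
\begin{enumerate}
\item $\X_k$ is an integral complete intersection of dimension $n+3$. The locus where $v_p=w_p=0$ for some $p$ has codimension at least two.
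\item Let $\DD\subset\X_k$ be a prime divisor on which no $\epsilon$-vector vanishes identically. Then either $\DD$ meets some $\X(T',\epsilon)$, or else $S$ is closed, $F=4$, and at the generic point of $\DD$ all $\epsilon$-vectors lie in one local subsystem of rank one.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $T'$ and consider the open set where the $\epsilon$-vectors are nonzero. We may assume $\epsilon$ is plain, and then the $w_p$ are determined by the other data. Stratify this set by the set $Z$ of arcs of $T'$ with value zero. A side lies in $Z$ exactly when its two end vectors are proportional. So each triangle has $0$, $1$ or $3$ sides in $Z$, counted with multiplicity. Let $t_1$ and $t_3$ count the triangles of the last two kinds, which we call \emph{degenerate}. Then $2|Z|=t_1+3t_3$, so $t=t_1+t_3$ is even.

Choosing a basis over every triangle replaces the stratum by a principal $G^{F-1}$-bundle over it. A point of this bundle consists of three nonzero vectors for each triangle and a gluing matrix for each arc. The matrix must carry the two end vectors on one side to prescribed multiples of those on the other.

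Attach to each side the determinant of its end vectors if it is not in $Z$, and their ratio if it is. A gluing matrix exists exactly when these numbers match, up to the prescribed constants, so the bundle maps to $(k^\times)^n$. The gluing matrix is unique for an arc outside $Z$, and has one free parameter for an arc in $Z$. The triples with given numbers form a $G$-orbit, of dimension $2$ if all three sides are in $Z$ and of dimension $3$ otherwise. The fibers of the map therefore have dimension $3F-t_3+|Z|$.

On the image, each degenerate triangle imposes an equation $s_1^{\pm1}s_2^{\pm1}s_3^{\pm1}=\text{constant}$ on the numbers of its three sides. Consider a linear relation among the exponent vectors of these equations, and give the other triangles coefficient zero. Two distinct triangles sharing an arc must have coefficients of equal absolute value. Since $S$ is connected, the exponent vectors have rank at least $t-e$, where $e=1$ if $t=F$ and $e=0$ otherwise. The dimension of the stratum is thus at most
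\begin{equation}\label{eq:dim}
(n-t+e)+(3F-t_3+|Z|)-3(F-1)=n+3-\frac t2+e .
\end{equation}
Since $F\geq3$ and $t$ is even, this is at most $n+2$ whenever $Z\neq\emptyset$.

Next consider the locus where $v_p=w_p=0$ exactly for $p$ in a nonempty set $P$. Replacing these $v_p$ by arbitrary nonzero vectors gives points of the open sets just studied. So this locus has dimension at most $n+3-2|P|$. Every component of $\X_k$ has dimension at least $n+3$. It follows that $\X_k$ is a complete intersection, that $\X(T',\epsilon)$ is dense in the set where the $\epsilon$-vectors are nonzero, and that for fixed $T'$ the union of these charts is dense. In particular $\X_k$ is Cohen--Macaulay and generically reduced, hence reduced.

For irreducibility it now suffices to show that no $w_p$ vanishes identically on the plain chart. Take $T'$ without self-folded triangles \cite[Lemma 2.13]{FST}. Since $k^\times$ is divisible, $\Lambda\to k$ extends to $\Lambda_{T'}$. By \eqref{eq:steps}, $(N_p)_{21}$ is a sum over the corners at $p$ of nonzero multiples of $x_\sigma/(x_\tau x_{\tau'})$. If two of these monomials were proportional, two triangles would share $\tau$ and $\tau'$, and their third sides would coincide or both lie on the boundary. This forces $F=2$. So $(N_p)_{21}\neq0$, and (1) follows from \eqref{eq:vw}.

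For (2), choose $T'$ to minimize the size of the set $Z$ of its arcs that vanish on $\DD$, and suppose $Z\neq\emptyset$. By \eqref{eq:dim}, $\DD$ is the closure of a component of the stratum of $Z$. If $t_3=F$, then $S$ is closed, the $\epsilon$-vectors span a local subsystem of rank one, and \eqref{eq:dim} forces $F=4$.

Otherwise, by connectedness, some triangle has exactly one side $\tau$ in $Z$. This side is not a radius, so it can be flipped to an arc $\tau'$. Let $u$ be an end vector of $\tau$, and let $u_1,u_2$ be the vectors at the opposite vertices, with $\br{u}{u_1}\neq0$. If $\br{u}{u_2}=0$, then $[\tau']\neq0$. If not, compose the gluing along $\tau$ with the transvections $u'\mapsto u'+s\br{u'}{u}u$. This action of the additive group preserves each component of the bundle over the stratum. It changes $[\tau']$ by a nonzero multiple of $s\br{u}{u_1}\br{u}{u_2}$. In both cases $[\tau']$ does not vanish on $\DD$, contrary to minimality.
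\end{proof}

\subsection{Bangles form a basis of the invariants}
We use two standard facts, valid over every commutative ring. First, a tensor product of symmetric powers of $V$ has a good filtration, and so has no higher $G$-cohomology \cite[II.4 and II.B]{Ja}. Second, the invariants of any number of vectors are generated by their pairwise determinants \cite{DP}.

\begin{lemma}\label{lem:inv}
For every Noetherian $\Lambda$-algebra $R$, the ring $\OO_R$ is flat over $R$, and $\OO_R^G$ is spanned by the values of bangles.
\end{lemma}

\begin{proof}
Let $P=R[G^a\times V^c]$, filtered by degree in the matrix entries. Its associated graded ring is obtained by replacing each matrix $A_j$ by a matrix $u_j\br{\cdot}{u_j'}$ of rank one. It consists of the polynomials in $2a+c$ vectors which have equal degrees in $u_j$ and $u'_j$ for each $j$. Hence $P$, $P\otimes V\otimes V$ and $P\otimes\Sym^2V$ have no higher cohomology.

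In a product of determinants with these degrees, pair the occurrences of $u_j$ with those of $u_j'$. The product then falls into cycles and chains. So, up to sign, it is the leading form of a product of traces $\tr W$ and determinants $\br{Wu}{u'}$, where the $W$ are words in the $A_j^{\pm1}$ and $u,u'$ are among the $c$ vectors. By induction on degree, such products span $P^G$. On $\X_R$ they are values of diagrams, up to sign. By Corollary \ref{cor:span}, it remains to prove flatness and the surjectivity of $P^G\to\OO_R^G$.

By Proposition \ref{prop:geom}, the equations of $\X_R$ form a regular sequence at each point of each fiber. So $\OO_R$ is flat, and the Koszul complex $K_\bullet$ resolves it. The equations are invariant, apart from \eqref{eq:relation}, whose entries transform as $V\otimes V$. Thus $K_j$ is a sum of modules $P\otimes\bigwedge^i(V\otimes V)$ with $i\leq j$.

For $i\neq2$ these modules have no higher cohomology. The module $\bigwedge^2(V\otimes V)$ is an extension of $\Sym^2V$ by the kernel of $V\otimes V\to\bigwedge^2V$, so for $i=2$ the cohomology vanishes in degrees at least two. Therefore $H^j(G,K_j)=0$ for all $j\geq1$. Dimension shifting gives $H^1(G,I)=0$ for the ideal $I$ of $\X_R$, and surjectivity follows.
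\end{proof}

The next proof is the leading-term argument of \cite{MSW}.

\begin{lemma}\label{lem:generic}
The values of bangles are linearly independent in $\OO_\Lambda$ over $\Lambda$.
\end{lemma}

\begin{proof}
For each puncture $p$, grade $\OO_\Lambda$ by $\deg v_p=1$ and $\deg w_p=-1$. Bangles with the same degrees have the same tags. After a change of tags it suffices to treat plain bangles. We evaluate them over $\Lambda_T\supset\Lambda$, for a triangulation $T$ without self-folded triangles.

Let $\gamma$ be a plain arc or loop which crosses $T$. We follow its standard $M$-path and clear the denominators $\Y^{1/2}$, as in \cite[Section 5.2]{MW}. A passage from $\tau$ to the next arc $\tau'$, in a triangle with third side $\sigma$, contributes
\[
\begin{bmatrix}1&0\\ \frac{x_\sigma}{x_\tau x_{\tau'}}&\Y_\tau\end{bmatrix}\ \text{ for a right turn},\qquad
\begin{bmatrix}\frac{x_{\tau'}}{x_\tau}&x_\sigma\Y_\tau\\0&\frac{x_\tau\Y_\tau}{x_{\tau'}}\end{bmatrix}\ \text{ for a left turn}.
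\]
At $\Y=0$ only the product of the upper left entries survives. For an arc, it is multiplied by $x_\alpha x_\omega/x_\tau$. Here $\alpha$ is the side to the right of $\gamma$ in the first triangle, $\omega$ is the side to its left in the last triangle, and $\tau$ is the last arc crossed.

Let $L_\gamma$ be obtained by making each end of $\gamma$ spiral clockwise around its marked point, forever or until it meets the boundary. In the monomial just found, a crossing of $L_\gamma$ with an arc of $T$ contributes exponent $1$ if it lies between a left turn and a right turn, $-1$ in the opposite order, and $0$ otherwise. So the exponents are the shear coordinates of $L_\gamma$, up to an overall sign. This also holds for $\gamma\in T$. A lamination is determined by its shear coordinates \cite[Chapter 12]{FT}. Distinct plain bangles therefore have distinct monomials as their terms of lowest degree in $\Y$, and are independent.
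\end{proof}

\begin{prop}\label{prop:field}
For every field $k$ which is a $\Lambda$-algebra, the values of bangles form a basis of $\OO_k^G$.
\end{prop}

\begin{proof}
Let $\mathfrak p$ be the kernel of $\Lambda\to k$, and let $s_1,\dots,s_d$ be a regular system of parameters of $\Lambda_{\mathfrak p}$. Put $R_i=\Lambda_{\mathfrak p}/(s_1,\dots,s_i)$. The bangles span each $\OO_{R_i}^G$ by Lemma \ref{lem:inv}, and are independent for $i=0$ by Lemma \ref{lem:generic}.

Suppose they are independent over $R_i$. A relation over $R_{i+1}$ lifts to a combination of bangles equal to $s_{i+1}f$, with $f\in\OO_{R_i}$. By flatness $s_{i+1}$ is not a zero divisor, so $f$ is invariant, and hence is a combination of bangles. Thus every coefficient of the lifted relation is divisible by $s_{i+1}$. This proves independence over the field $R_d$, and hence over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:basis}}
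By Propositions \ref{prop:geom}(1) and \ref{prop:field}, the Laurent polynomials $x_C$ remain independent when the $y_i$ are specialized to nonzero elements of any field. With Corollary \ref{cor:span}, this proves (1).

In the situation of (3) we have $w_p=\pm Hv_p$ by \eqref{eq:vw}. This identity defines $H$ on every plain chart, so $H\in\U_R$, by Lemma \ref{lem:chart}. The element $H$ has degree $-2$ for the grading at $p$, and we saw in the proof of Proposition \ref{prop:geom} that it is nonzero over every field. So the family in (3) is also independent over every field in which $Y_p=1$.

Take finitely many members of either family. The matrix of their Laurent coefficients has full rank modulo every maximal ideal of $R$, and so has a left inverse over $R$. Consequently, a linear combination over an extension field which lies in $R[x^{\pm1}]$ has its coefficients in $R$. It therefore suffices to prove that our families span $\U_K$, where $K$ is an algebraically closed field containing $R$.

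Let $f\in\U_K$. It is an invariant rational function on $\X_K$, regular on every chart that corresponds to a cluster. Since $\X_K$ is Cohen--Macaulay, a function regular in codimension one on an open subset is regular on that subset. There are three cases.

\smallskip
\emph{Case 1: the general case.} Suppose that we are not in the situation of (3), and that $S$ is not a closed surface with $F=4$. By Proposition \ref{prop:geom}, every prime divisor meets a chart. On a once-punctured closed surface this chart can be taken plain, because $\br{v_p}{w_p}=\delta_p\neq0$. So $f\in\OO_K^G=\Sk_K$.

\smallskip
\emph{Case 2: $S$ is closed and $F=4$.} This is the sphere with four punctures or the torus with two, and $n=6$. Let $\DD$ be a prime divisor meeting no chart. By Proposition \ref{prop:geom}, for some $\epsilon$ the $\epsilon$-vectors are generically nonzero on $\DD$ and lie in a subsystem $L$ of rank one. If some $\delta_p$ were nonzero, the second vector at $p$ would lie outside $L$, and changing $\epsilon$ at $p$ would contradict Proposition \ref{prop:geom}(2). So all $v_p$ and $w_p$ lie in $L$.

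All paths then vanish on $\DD$, and the loops depend only on the monodromy of $L$, which has $2g\leq2$ parameters. Thus the images of the finitely many such $\DD$ lie in a closed subset of $\Spec\OO_K^G$ of codimension at least four, and $f$ is regular off this subset. It suffices to show that $\OO_K^G$ is Cohen--Macaulay.

Embed $\X_K$ in $W=(V\otimes V)^{2g}\oplus V^{c}$, adding the equations $\det=1$. The terms of the Koszul resolution of $\OO_K$ are sums of copies of $K[W]$ and $K[W]\otimes\Sym^2V$. By a theorem of Van den Bergh \cite{VdB}, the module $(K[W]\otimes\Sym^mV)^G$ is Cohen--Macaulay for $m<s-2$, where $s$ is the sum of the positive weights of $W$. For both surfaces $s=4g+c=8$. Taking invariants therefore gives a resolution of $\OO_K^G$ by maximal Cohen--Macaulay modules over $K[W]^G$, of length $\dim W-(n+3)$. As $\dim K[W]^G=\dim W-3$, the ring $\OO_K^G$ has depth at least $n$ at every closed point. It has dimension $n$, so it is Cohen--Macaulay.

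\smallskip
\emph{Case 3: the situation of (3).} Write $v,w$ for the two vectors, and $\X_v,\X_w$ for the open sets where they are nonzero. Here $F\geq6$, so $f$ is regular on $\X_v$ by Proposition \ref{prop:geom}(2). Cluster variables have degree $2$, so we may assume that $f$ is homogeneous of degree $2m$.

On $\X_w$ we have $v=sw$, where $s=\pm H^{-1}$ is regular and has degree $2$. Let $j\geq0$ be minimal such that $s^jf$ is regular on $\X_w$. The subscheme $s=0$ of $\X_w$ is the product of $\{w\neq0\}$ with the scheme $\prod[A_i,B_i]=\pm1$. Functions on it are polynomial in $w$, and so have no component of positive degree. If $j>0$, then $s^jf$ restricts to a nonzero function there, so $m+j\leq0$.

If $m\geq0$ we conclude that $j=0$. Then $f$ is regular on $\X_v\cup\X_w$, hence on $\X_K$, and is a combination of plain bangles. If $m<0$, then $s^{-m}f$ is regular on $\X_w$ and has degree zero. The argument just given, with $v$ and $w$ interchanged, shows that it lies in $\OO_K^G$. So $f$ is $H^{-m}$ times a combination of bangles without arcs. \qed

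\section{Loops in the cluster algebra of a closed surface}\label{sec:AU}

On a once-punctured closed surface, no essential loop lies in $\A_R$: loops have degree zero, while the part of $\A_R$ of degree zero is $R$. The other closed surfaces are covered by our second main result.

\begin{theorem}\label{thm:AU}
Let $S$ be closed with at least two punctures, and let $R$ be a ground ring.
\begin{enumerate}
\item If $\gamma$ is a tagged arc with distinct endpoints, then $x_\gamma\,\U_R\subset\A_R$. Every bangle with ends at two or more punctures lies in $\A_R$.
\item We have $\A_R=\U_R$ if and only if $g=0$ or the elements $1-Y_p$ generate the unit ideal of $R$.
\item If $\A_R\neq\U_R$, an essential loop $\zeta$ satisfies $x_\zeta\in\A_R$ if and only if $\zeta$ bounds a disk in $S$, necessarily containing punctures.
\end{enumerate}
\end{theorem}

In $\Z\PP$ all the $1-Y_p$ lie in the augmentation ideal. So for $g\geq1$ there is no coefficient semifield for which the bangles form a basis of the cluster algebra over $\Z\PP$. They do form one as soon as a single nonzero $1-Y_p$ is inverted.

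We deduce the theorem from three lemmas. In the first two, $\A$ and $\Sk$ denote the algebras over $\Z[y^{\pm1/2}]$. Let $\fa$ be the ideal of $\A$ generated by the tagged arcs with distinct endpoints.

\begin{lemma}\label{lem:conductor}
The ideal $\fa$ is an ideal of $\Sk$. It contains every path with distinct endpoints, and every bangle with ends at two or more punctures. A simple loop bounding a disk in $S$ lies in $\A$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a tagged arc from $p$ to $q\neq p$, and let $C$ be a collection of disjoint essential loops, disjoint from $\gamma$. We show that $[\gamma][C]\in\fa$ by induction on the number of loops. By symmetry, assume $\gamma$ is plain at $q$.

The arc $\gamma$ does not separate its component of $S\setminus C$. So a simple path avoiding $\gamma$ and $C$ leads from $q$ to some $\zeta\in C$. Let $\eta$ be the plain arc which follows this path, goes around parallel to $\zeta$, and returns to $q$. Then $[\eta]\in\A$, using \eqref{eq:noose} if $\eta$ is a noose. Apply Proposition \ref{prop:skein}(4) to $\gamma^{(q)}\cup\eta$. The diagram $D_{\rm front}$ is a simple arc $\gamma'$. The diagram $D_{\rm back}$ has one crossing, whose smoothings are $\gamma\cup\zeta$ and a simple arc $\gamma''$. Hence
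\[
[\gamma][\zeta]=u\,[\eta][\gamma^{(q)}]-u'[\gamma']-u''[\gamma'']
\]
for monomials $u,u',u''$. The arcs $\gamma^{(q)},\gamma',\gamma''$ join $p$ to $q$ and are disjoint from the remaining loops. This completes the induction.

By resolving crossings, we see that any path from $p$ to $q$ times any product of loops lies in $\fa$. Since $\A$ and the loops generate $\Sk$, it follows that $\fa$ is an ideal of $\Sk$. Given arcs based at $p$ and at $q\neq p$, transport their four end vectors to one fiber. The Pl\"ucker relation writes their product in terms of paths from $p$ to $q$, so it lies in $\fa$. This gives the statement on bangles.

Finally, a loop bounding a disk with punctures $p_1,\dots,p_j$ has value $\pm\tr(N_{p_1}\cdots N_{p_j})$. Expand this using \eqref{eq:N}. Each term is a scalar, or a scalar times a product of paths between distinct punctures.
\end{proof}

\begin{lemma}\label{lem:invert}
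If $g\geq1$, then $\A[\delta_p^{-1}]=\Sk[\delta_p^{-1}]$ for every puncture $p$.
\end{lemma}

\begin{proof}
Invert $\delta_p$ and keep the notation $\A,\Sk,\fa$. Call two noncrossing arcs based at $p$ \emph{interlaced} if their ends alternate around $p$. Equivalently, their intersection number as closed curves in $S$ is odd. Choose pairwise interlaced arcs $\alpha_1,\dots,\alpha_{2g}$ whose complement in $S$ is a disk.

Since $\br{v_p}{w_p}$ is a unit, $(v_p,w_p)$ is a basis. In it $N_p=\operatorname{diag}(\lambda_p,\lambda_p^{-1})$, and we write the monodromy along $\alpha_i$ as
\[
\begin{bmatrix}a_i&b_i\\c_i&d_i\end{bmatrix},\qquad a_id_i-b_ic_i=1 .
\]
Up to units, $b_i$ and $c_i$ are the cluster variables of the notched and plain versions of $\alpha_i$, while $a_i$ and $d_i$ are the values of $\alpha_i$ with unequal tags. For $q\neq p$, the coordinates of $v_q$ and $w_q$ lie in $\fa$. So $\Sk$ is generated over $\A$ by the $a_i$ and $d_i$.

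Let $\fb_i\subset\A$ be the linear span of the plain and notched versions of all arcs interlaced with $\alpha_i$. We claim that
\begin{equation}\label{eq:claim}
a_i\fb_i+d_i\fb_i\subset\fb_i,\qquad
b_j,\ c_j,\ b_ia_j,\ b_id_j,\ c_ia_j,\ c_id_j\in\fb_i\quad(j\neq i).
\end{equation}
Let $\eta$ be interlaced with $\alpha_i$. For $1\leq k\leq4$, let $P_k$ be the value of $\alpha_i\cup\eta$ with its $k$th end from the left notched and the others plain. Joining the $k$th end to the next one around $p$ gives a plain simple arc $\eta_k$. It does not cross $\alpha_i$, and its homology class is $\alpha_i+\eta$ modulo $2$, so it is interlaced with $\alpha_i$. Subtracting the two forms of Proposition \ref{prop:skein}(4) gives
\[
P_{k+1}-P_k=\delta_p[\eta_k]\quad(k=1,2,3),\qquad
\lambda_p^{\pm1}P_1-\lambda_p^{\mp1}P_4=\delta_p[\eta_4],
\]
where for the last equation we first carry the fourth end around $p$. Solving these equations shows that every $P_k$ lies in $\fb_i$. The same holds with the two tags interchanged, and \eqref{eq:claim} follows.

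It suffices to prove $\Sk\subset\A_\fn$ for each maximal ideal $\fn$ of $\A$. This is clear if $\fa\not\subset\fn$. Suppose that some $b_i\notin\fn$. By \eqref{eq:claim}, $a_j,d_j\in\A_\fn$ for $j\neq i$. Also
\[
a_ib_i=(a_i\cdot b_ia_j)\,d_j-b_i\,(a_ib_j)\,c_j\in\A_\fn ,
\]
so $a_i\in\A_\fn$, and likewise $d_i\in\A_\fn$. The case $c_i\notin\fn$ is the same.

It remains to rule out that $\fn$ contains $\fa$ and all $b_i,c_i$. Suppose it does, and choose a valuation ring $O$ of the fraction field which dominates $\A_\fn$. Among the $a_i$ and $d_i$ take an element $e$ of least value, say $e\in\{a_1,d_1\}$. Then $O'=O[e]$ is a valuation ring containing $\Sk$. Let $\fm'$ be its maximal ideal.

We claim that $\fm'$ contains $\fa$ and all $b_i,c_i$. This is clear if $O'=O$. Otherwise, $\fa$ and $\fb_1$ are stable under multiplication by $e$, so they generate ideals of $O'$ contained in $O$. These ideals are proper, and hence lie in $\fm'$. In particular $b_j,c_j\in\fm'$ for $j\neq1$, so $a_2$ is a unit of $O'$. Since $b_1a_2,c_1a_2\in\fb_1$, we also get $b_1,c_1\in\fm'$.

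Modulo $\fm'$, the monodromies along the $\alpha_i$ are diagonal and so commute, and $N_q$ is scalar for $q\neq p$. By \eqref{eq:relation}, $N_p$ is scalar too. This is impossible, because $\delta_p$ is a unit.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Suppose that the $1-Y_p$ do not generate the unit ideal of $R$. If a simple loop $\zeta$ does not bound a disk in $S$, then $x_\zeta\notin\A_R$.
\end{lemma}

\begin{proof}
Map $R$ to an algebraically closed field $k$ in which all $Y_p=1$, and choose square roots of the $y_i$ in $k$. By Theorem \ref{thm:basis}(1), a point of $\X_k$ with values in a $k$-algebra defines a homomorphism on $\Sk_R$. If $x_\zeta$ were in $\A_R$, then $[\zeta]$ would take one and the same value in $k$ at all points where the cluster variables vanish.

Choose the generators in \eqref{eq:relation} so that, when all $N_p$ are scalar, $[\zeta]$ is either $\pm\tr A_1$ or $\pm\tr\prod_{i\leq j}[A_i,B_i]$ with $1\leq j<g$. In the first case we take $A_1$ to be the monodromy along $\zeta$ itself. Set all $v_p=w_p=0$. Every cluster variable then vanishes, and the only equation left is $\prod[A_i,B_i]=\sigma$ for a fixed sign $\sigma$.

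Suppose $g\geq2$. The commutator map $G^2\to G$ is dominant, so a generic pair $(A_1,B_1)$ extends to a solution in which $A_i=B_i=1$ for $1<i<g$. Hence $[\zeta]$ is not constant. If $g=1$ and $\sigma=1$, take $B_1=1$ and $A_1$ arbitrary.

There remains the case $g=1$ and $\sigma=-1\neq1$. Choose anticommuting $A_0,B_0\in G(k)$. Since $A_0$ is not scalar, some nilpotent $\nu=u\br{\cdot}{u}$ has $\tr(A_0^{-1}\nu)\neq0$. Work over $k[s,t]/(s^2,t^2)$. At one puncture put $v_p=su$ and $w_p=-t\lambda_pu$, and keep the other vectors zero. An arc based at $p$ which gives a cluster variable has equal tags, so all cluster variables still vanish. Equation \eqref{eq:relation} becomes
\[
[A_1,B_1]=-(1+st\,\nu).
\]
No nonzero traceless matrix commutes with both $A_0$ and $B_0$, so the commutator map is smooth at $(A_0,B_0)$. The equation therefore has a solution lifting this pair. Taking traces in $B_1A_1^{-1}B_1^{-1}=-A_1^{-1}(1+st\,\nu)$ gives
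\[
2\tr A_1=-st\,\tr(A_0^{-1}\nu).
\]
So $[\zeta]\notin k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AU}]
By Theorem \ref{thm:basis}, $\U_R=\Sk_R$, and this algebra is generated by $\A_R$ and the essential loops. The ring $\Z[y^{\pm1/2}]$ is free over $\Z[y^{\pm1}]$ with a basis containing $1$. So the memberships in $\A$ given by Lemmas \ref{lem:conductor} and \ref{lem:invert} hold for the normalized elements over $\Z[y^{\pm1}]$, and specialize to $R$.

Lemma \ref{lem:conductor} now gives (1), the case $g=0$ of (2), and the ``if'' part of (3). Let $g\geq1$. By Lemma \ref{lem:invert}, each element of $\U_R/\A_R$ is killed by a power of each $1-Y_p$. So $\A_R=\U_R$ if these elements generate the unit ideal. If they do not, Lemma \ref{lem:obstruction} gives the remaining assertions.
\end{proof}

\begin{remark}\label{rem:open}
Both algebras are graded by the signed numbers of ends at the punctures. By Theorem \ref{thm:AU}(1), the bangles form a basis of $\A_R$ in every degree with at least two nonzero entries. When $\A_R\neq\U_R$, we do not have a basis of $\A_R$ in the remaining degrees, nor for once-punctured closed surfaces.
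\end{remark}

\end{document}
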